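\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\KS}{{\rm KS}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\head}[1]{\subsection{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ \ }

\begin{document}

\title{THE SMALLEST ABELIAN VARIETY CONTAINING A HODGE STRUCTURE OF K3 TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible Hodge structure $T$ of K3 type we compute the least dimension of an abelian variety whose second cohomology group contains $T$. We determine the $T$ for which all such varieties share a factor with the Kuga-Satake variety. We also recover every abelian fourfold of Weil type, of any discriminant, by a Kuga-Satake construction.
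\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

Lombardo \cite{Lo} proved that the second cohomology of an abelian fourfold $X$ of Weil type with discriminant one contains a Hodge structure $T$ of type $(1,4,1)$, and that for general $X$ the Kuga-Satake variety $\KS(T)$ is isogenous to $X^4$. Thus $T$ lives on an abelian variety much smaller than $\KS(T)$, and it determines that variety. This correspondence enters recent work on the Hodge conjecture for these fourfolds \cite{Fl,FF,GR}.

We first remove the hypotheses on the fourfold. With coefficients in a real quadratic algebra, the Kuga-Satake construction recovers every fourfold of Weil type (Theorem \ref{four}).

Our main result is the optimal form of Lombardo's theorem for an arbitrary irreducible Hodge structure $T$ of K3 type. Let $g(T)$ be the least dimension of an abelian variety $X$ with $T\subset H^2(X,\QQ)$. Put $E=\End_{\rm Hod}(T)$ and $m=\dim_ET$, and let $f$ be the degree of the maximal totally real subfield of $E$. We prove that
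$$
g(T)=\begin{cases}
f\cdot 2^{\lfloor m/2\rfloor}&\text{if $E$ is totally real,}\\
fm+f'&\text{if $E$ is a CM field,}
\end{cases}
$$
apart from a list of exceptions which we determine completely. Here $2f'$ is the least degree of a CM subfield of $E$. The first value is halved exactly when $E=\QQ$, $m\equiv4,5,6\pmod 8$ and the even Clifford algebra of $T$ is split; Lombardo's fourfolds are the case $m=6$. The second formula has four exceptions, all with $m\le3$. See Theorems \ref{rat}, \ref{real}, \ref{cm} and \ref{cmone}.

We also show that $\KS(T)$ shares a factor with every such $X$ if and only if $f=1$ (Theorem \ref{univ}). For $f>1$ it can be very far from minimal. For instance, if $E$ is totally real of degree $7$ and $m=3$, then $g(T)=14$, whereas all simple factors of $\KS(T)$ have dimension at least $64$. Finally, we obtain the sharp bound $\dim T\le2\dim X$ for $\dim X\ge3$ (Corollary \ref{rank}).

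The closest earlier results are the universality theorems of Charles \cite{Ch} and van Geemen--Voisin \cite{GV}; see also \cite{Vo}. They give the common factor when the Hodge group is the full special orthogonal group, that is, when $E=\QQ$. Our theorem in that case refines them, using the description of $\KS(T)$ in \cite{vG1}. For $E\ne\QQ$, the variety $\KS(T)$ was studied in \cite{vG2,vG3,Sc,Zh}. Our upper bounds adapt two known constructions: van Geemen's half twist \cite{vG2}, and the twist by a CM extension due to Shimura and Deligne \cite[\S6]{D1}, \cite[2.3]{D3}. The main new points are the matching lower bounds and the list of exceptions. Their proofs start from Satake's restriction on the representations that can occur in weight one \cite{Sa}. All our results concern Hodge structures; we make no claim about algebraic cycles.

\section{Hodge structures}

\head{The Hodge Lie algebra}
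Hodge structures are rational, and polarizable unless we say otherwise. Let $\mu$ be the operator acting on $V^{p,q}$ as $(p-q)/2$. The Hodge Lie algebra $\fg$ of $V$ is the smallest rational Lie subalgebra of $\End(V)$ whose complexification contains $\mu$. It is the Lie algebra of the Hodge group, and it is reductive. In tensor constructions on $V$, the sub-Hodge structures are the $\fg$-submodules, and the morphisms between structures of equal weight are the $\fg$-linear maps. To compare several Hodge structures we use the Lie algebra of their sum.

Isogeny classes of abelian varieties correspond to Hodge structures of weight one on which $\mu$ has eigenvalues $\pm\frac12$.

\head{Constituents}\label{const}
A {\it constituent} of $V$ is the isomorphism class of a simple $\fg_\CC$-submodule of $V_\CC$. Two Hodge structures of equal weight have a common nonzero substructure if and only if they have a common constituent.

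An element $\gamma\in\Aut(\CC)$ sends a $\fg_\CC$-module $U$ to its {\it conjugate} ${}^\gamma U$. This action permutes the constituents of $V$ and preserves their multiplicities. Because $V$ is polarizable, the complex conjugate of a constituent is its dual. In weight one the polarization is alternating, so a constituent with an invariant symmetric form has even multiplicity.

The common kernel of the conjugates of $U$ is defined over $\QQ$. Hence
\begin{equation}\label{triv}
\text{$U$ is trivial if $\mu$ acts as zero on all its conjugates.}
\end{equation}
One-dimensional modules are called {\it characters}. They form a vector space, so their rational powers are defined.

\head{A criterion for polarizability}\label{pol}
Let $V$ be a Hodge structure, not assumed polarizable, given by $h$. Suppose that $h(U(1))\subset G(\RR)$ for a connected reductive $\QQ$-group $G\subset GL(V)$. If conjugation by $h(i)$ is a Cartan involution of $G_\RR$, then $V$ is polarizable \cite[\S2]{D2}.

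\head{K3 type}\label{k3}
From now on $T$ is an irreducible Hodge structure of weight two and type $(1,n-2,1)$, with Hodge Lie algebra $\ft$. By Zarhin \cite{Za}, $E=\End_{\rm Hod}(T)$ is a totally real or a CM field. Let $F$ be its maximal totally real subfield, $f=[F:\QQ]$ and $m=\dim_ET$. A polarization of $T$ is the trace of a symmetric, respectively Hermitian, form over $E$, and $\ft$ is the full Lie algebra of the isometry group of this form \cite{Za}.

Write $T_\CC=\bigoplus_{\tau:E\to\CC}T_\tau$. Let $T_0=T_{\tau_0}$ be the summand containing $T^{2,0}$, and put $\sigma_0=\tau_0|_F$. There are two cases.
\begin{enumerate}
\item If $E=F$, then $m\ge3$ \cite{vG3} and $\ft_\CC=\bigoplus_\sigma\so(T_\sigma)$. The eigenvalues of $\mu$ on $T_0$ are $1,-1,0,\dots,0$.
\item If $E$ is CM, then $T_{\bar\tau}=T_\tau^*$ and $\ft_\CC=\bigoplus\mathfrak{gl}(T_\tau)$, with one $\tau$ above each embedding $\sigma$ of $F$. The eigenvalues of $\mu$ on $T_0$ are $1,0,\dots,0$.
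\end{enumerate}
In both cases $\mu$ is zero on $T_\tau$ when $\tau$ is not above $\sigma_0$.

\section{Clifford algebras and Kuga-Satake varieties}

\head{Spin modules}\label{spin}
Let $V$ be a nondegenerate complex quadratic space of dimension $m$. The spinor module $\Delta$ of $\so(V)$ has dimension $2^{\lfloor m/2\rfloor}$. It is simple for odd $m$, and is the sum of two half-spin modules for even $m$. We call its simple summands {\it spin modules}. We use the following facts for $m\ge3$ (see \cite[Lecture 20]{FH}, \cite{D4}).
\begin{itemize}
\item[(a)] $\Delta$ is self-dual and $V\subset\Delta\otimes\Delta$. For even $m$ and spin modules $P,P'$, we have $V\subset\Hom(P',P)$ if and only if $P\not\cong P'$. The half-spin modules are self-dual if $m\equiv0\pmod4$, and dual to each other if $m\equiv2\pmod4$.
\item[(b)] The spin modules carry invariant symmetric forms if $m\equiv7,0,1\pmod8$.
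\item[(c)] If $m\not\equiv0\pmod4$ and $P$ is a spin module, then $V$ occurs once in $P\otimes P$. It lies in $\bw^2P$ exactly when $m\equiv5,6,7\pmod8$.
\end{itemize}

\head{Kuga-Satake varieties}\label{ks}
Let $R$ be a product of totally real fields acting on a weight two Hodge structure $V$, such that $V\otimes_{R,\sigma}\RR$ has type $(1,*,1)$ for every $\sigma:R\to\RR$. Suppose that $V$ has a nondegenerate $\mu$-invariant symmetric $R$-bilinear form. The Lie algebra $\so(V/R)$ acts by left multiplication on the even Clifford algebra $C^+(V/R)$, and $\mu$ acts with eigenvalues $\pm\frac12$. This gives a weight one Hodge structure, hence a complex torus $\KS_R(V)$ up to isogeny.

For $R=\QQ$ and a polarization of $V$, this is the usual Kuga-Satake abelian variety $\KS(V)$ \cite{vG1}. In particular $H^1(\KS(T),\QQ)=C^+(T)$ is a $\ft$-module. Its complexification is a sum of $2^{\lfloor(n-1)/2\rfloor}$ copies of the spinor module of $T_\CC$.

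\section{Abelian fourfolds of Weil type}

\head{Weil type}
Let $X$ be an abelian variety of dimension $2k$ with an action of an imaginary quadratic field $K$, and with a polarization whose Rosati involution is complex conjugation on $K$. The polarization gives a $K$-Hermitian form $\eta$ on $H=H^1(X,\QQ)$. We say that $X$ is of Weil type if $\mu$ has trace zero on both eigenspaces of $K$, that is, if $\mu\in\mathfrak{su}(H,\eta)_\CC$. The discriminant is the class of $(-1)^k\det\eta$ modulo norms from $K$. It is one if $\eta$ is hyperbolic.

\head{The coefficient algebra}
Let $X$ be a fourfold of Weil type, with discriminant represented by $a>0$. We recall from \cite[3.1, 3.3, 3.5]{Lo} that $S=\bw^2_KH$ is a sub-Hodge structure of $H^2(X,\QQ)$ of type $(2,8,2)$. It carries the Hermitian form $\tilde\eta=\bw^2\eta$ and a symmetric $K$-bilinear form $b$ given by the wedge product. For a suitable identification $\bw_K^4H=K$, the $K$-antilinear Hodge endomorphism $t$ defined by $\tilde\eta(x,y)=b(x,ty)$ satisfies $t^2=a$.

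Put $R=\QQ[t]$. This is a real quadratic field or $\QQ\times\QQ$. Since
$$\Tr_{K/\QQ}\,\tilde\eta(tx,y)=\Tr_{K/\QQ}\,b(tx,ty)$$
is symmetric in $x$ and $y$, the operator $t$ is self-adjoint for $\Tr_{K/\QQ}\tilde\eta$. So there is a unique symmetric $R$-bilinear form $q$ on $S$ with $\Tr_{R/\QQ}q=\Tr_{K/\QQ}\tilde\eta$. A purely imaginary element of $K^*$ exchanges the two real eigenspaces $S_\sigma$ of $t$, so both have type $(1,4,1)$. Thus $\KS_R(S)$ is defined.

\head{Theorem}\label{four}
{\it For every abelian fourfold $X$ of Weil type, of any discriminant and with any endomorphism algebra, $\KS_R(S)$ is isogenous to $X^8$.}

\pf The Lie algebra $\fa=\mathfrak{su}(H,\eta)$ preserves $b$ and $\tilde\eta$. So it commutes with $t$ and preserves $q$. For each of the two $\sigma$ we get a homomorphism
$$\fa_\CC\cong\mathfrak{sl}_4\longrightarrow\so(S_\sigma\otimes\CC)\cong\so_6 .$$
It is nonzero on $\mu$, so it is an isomorphism. The two half-spin modules therefore become the two simple $\mathfrak{sl}_4$-modules of dimension $4$, whose sum is $H_\CC$. Each $\sigma$ contributes four copies of this sum to $C^+(S/R)_\CC$. The $\fa$-modules $C^+(S/R)$ and $H^{\oplus8}$ are thus isomorphic over $\CC$, hence over $\QQ$. An $\fa$-linear isomorphism commutes with $\mu$, so it is an isomorphism of Hodge structures. \qed

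\medskip
For $a=1$, the structure $S$ is the sum of two copies of Lombardo's structure of type $(1,4,1)$, and we obtain \cite[6.5]{Lo}. The isomorphism $A_3=D_3$ used here is classical; see \cite[\S15.D]{KMRT}.

\section{Sub-Hodge structures of the second cohomology group}

\head{Notation}
Suppose that $T\subset H^2(X,\QQ)=\bw^2H$, where $H=H^1(X,\QQ)$. The Hodge Lie algebra $\fg$ of $H$ surjects onto $\ft$, with kernel $\fk$. For each embedding $\sigma$ of $F$, let $\fs_\sigma\subset\fg_\CC$ be the semisimple ideal mapping isomorphically onto the corresponding $\so(T_\sigma)$ or $\mathfrak{sl}(T_\tau)$. Put $\fs_0=\fs_{\sigma_0}$. A module {\it involves} $\sigma$ if $\fs_\sigma$ acts nontrivially on it.

\head{Lemma}\label{pair}
{\it Every nontrivial simple $\fs_\sigma$-submodule of $H_\CC$ is a spin module if $E=F$, and an exterior power of $T_\tau$ if $E$ is CM. Moreover, $H$ has constituents $W,W'$ with the following properties.
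\begin{enumerate}
\item If $E=F$, then $W=P\otimes U$ and $W'=P'\otimes U$. Here $P,P'$ are spin modules of $\fs_0$, distinct when $m$ is even, and $U$ does not involve $\sigma_0$.
\item If $E$ is CM and $m\ge2$, then $W=\bw^{k+1}T_0\otimes U$ and $W'=\bw^kT_0\otimes U$, where $0\le k\le m-2$ and $U$ does not involve $\sigma_0$. If $m=1$, then $W=T_0\otimes W'$.
\item If $W\cong W'^*$ and $W$ has multiplicity one in $H_\CC$, then $T_0\subset\bw^2W$.
\end{enumerate}}

\pf The first assertion is Satake's argument. After conjugating we may take $\sigma=\sigma_0$. Write a constituent as $P\otimes U$, where $P$ is a simple $\fs_0$-module of highest weight $\lambda$ and $U$ is a module of the complementary ideal. The eigenvalues on $P$ of the $\fs_0$-component of $\mu$ differ by at most $1$. By \ref{k3}, this says $2\lambda_1\le1$ in the orthogonal case and $\lambda_1-\lambda_m\le1$ in the linear case. The solutions are the trivial module and the modules stated.

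Decompose $H_\CC=\bigoplus W_i$ into simple modules. Then $T_0$ occurs in some $W_i\otimes W_j$ with $i\ne j$, or in some $\bw^2W_i$, in which case we put $j=i$. Take $W=W_i$ and $W'=W_j^*$. This gives (3), and $W\subset T_0\otimes W'$.

If $E=F$, the complementary ideal of $\fs_0$ acts trivially on $T_0$. So $W$ and $W'$ have the same factor $U$, and $T_0\subset\Hom(P',P)$. Since $T_0$ is neither trivial nor a spin module, $P$ and $P'$ are both nontrivial. Now (1) follows from \ref{spin}(a).

If $E$ is CM, write $W'=\bw^kT_0\otimes U$ with $0\le k\le m-1$. Among the simple summands of $T_0\otimes W'$, only $\bw^{k+1}T_0\otimes U$ is allowed by the first assertion. If $k=m-1$, exchanging $i$ and $j$ replaces $k$ by $0$. \qed

\head{Lemma}\label{count}
{\it Let $\cW$ be a set of constituents of $H$, stable under conjugation, each of which involves exactly $r\ge1$ embeddings of $F$. Let $\cW_0$ be the subset of those involving $\sigma_0$. Then
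$$\sum_{Y\in\cW}\dim Y=\frac fr\sum_{Y\in\cW_0}\dim Y .$$}

\pf Sum $\dim Y$ over the pairs $(Y,\sigma)$ such that $Y$ involves $\sigma$, and use that $\Aut(\CC)$ permutes the $f$ embeddings transitively. \qed

\section{Higher dimensions}

In this section $E=\QQ$. We call $C^+(T)$ {\it split} if it is a matrix algebra over its centre.

\head{Theorem}\label{rat}
{\it There is an abelian variety $X_T$, unique up to isogeny, such that $T$ embeds in $H^2(X,\QQ)$ if and only if $X_T$ is an isogeny factor of $X$. It has the following properties.
\begin{enumerate}
\item $g(T)=\dim X_T$ equals $2^{\lfloor n/2\rfloor-1}$ if $n\equiv4,5,6\pmod8$ and $C^+(T)$ is split, and equals $2^{\lfloor n/2\rfloor}$ otherwise.
\item $\KS(T)$ is isogenous to a power of $X_T$.
\item If $n\equiv2\pmod4$, then $X_T$ is of Weil type, and the Hermitian form of each of its polarizations is hyperbolic. In particular the discriminant is one.
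\end{enumerate}}

\pf Let $Z$ be the centre of $C^+(T)$. By \cite[Chapter V, \S\S2--3]{La} and the equality of index and exponent over number fields, $C^+(T)$ is a matrix algebra over $D\otimes Z$, where $D$ is a possibly split quaternion algebra over $\QQ$. So its smallest faithful module $M$ satisfies $M_\CC=\Delta^{\oplus i}$, with $i=1$ in the split case and $i=2$ otherwise. Since $\ft=\so(T)$ generates $C^+(T)$, the module $M$ is the sum of the distinct simple sub-Hodge structures of $C^+(T)$. By \ref{spin}(b) and \ref{const}, we have $i=2$ when $n\equiv7,0,1\pmod8$. If $n\equiv2\pmod4$, the signature of $T$ shows that $Z$ is an imaginary quadratic field.

Define $X_T$ by $H^1(X_T,\QQ)=M^{\oplus2}$ if $i=1$ and $n\equiv2,3\pmod8$, and by $H^1(X_T,\QQ)=M$ otherwise. Then $H^1(X_T,\CC)$ is $\Delta$ in the first case of (1), and $\Delta^{\oplus2}$ in the second. This gives the dimension of $X_T$ and (2). By \ref{spin}(a) and (c), $T\subset H^2(X_T,\QQ)$ in both cases.

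Conversely let $T\subset H^2(X,\QQ)$, and apply Lemma \ref{pair}. Every conjugate of $P$ is a spin module of $\so(T_\CC)$, on which $\mu$ has both eigenvalues $\pm\frac12$. So $\mu$ is zero on every conjugate of $U$, and $U$ is trivial by \eqref{triv}. Thus all spin modules are constituents of $H$, and $M\subset H$. If $i=1$ and $n\equiv2,3\pmod8$, then $W\cong W'^*$ and $T_0\not\subset\bw^2W$. So $W$ has multiplicity at least two. Here $M$ is simple and contains $W$ once, so $M^{\oplus2}\subset H$.

For (3), the field $Z$ is the centre of $\End(X_T)\otimes\QQ$, so every Rosati involution acts on it as complex conjugation. Its eigenspaces are $\so(T_\CC)$-modules, on which $\mu$ has trace zero. Hence $X_T$ is of Weil type. The form on $T$ is indefinite of rank at least $6$, so $T$ contains a rational hyperbolic plane. Let $y\in\ft$ act as $1$ and $-1$ on the two isotropic lines of this plane, and as zero on its orthogonal complement. On $H^1(X_T,\QQ)$, the element $y$ has eigenvalues $\pm\frac12$. The two eigenspaces are complementary $Z$-subspaces, and they are totally isotropic because the Hermitian form is $\ft$-invariant. \qed

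\medskip
Part (3) was obtained in \cite[\S7]{Lo}, where $C^+(T)$ is taken to be split. The theorem also shows that Lombardo's fourfolds are the only ones of their kind. If $\dim X=4$, $E=\QQ$ and $n\ge6$, then $n=6$, $X$ is of Weil type with discriminant one, and $\KS(T)$ is isogenous to $X^4$.

\section{Real multiplication}

\head{Theorem}\label{real}
{\it If $E$ is totally real of degree $f>1$, then $g(T)=f\cdot2^{\lfloor m/2\rfloor}$. This minimum is attained by an abelian variety with no isogeny factor in common with $\KS(T)$.}

\pf {\it Construction.} Let $\mathcal A$ be the even Clifford algebra of $T$ over $F$ if $m$ is odd, and the full Clifford algebra if $m$ is even. It is central simple over $F$, of degree $2^{\lfloor m/2\rfloor}$ and index at most two. By weak approximation there is a totally imaginary quadratic extension $L/F$ in which no finite ramified place of $\mathcal A$ splits. Then $\mathcal A\otimes_FL=\End_L(M)$, where $\dim_LM=2^{\lfloor m/2\rfloor}$.

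Let $G\subset GL_\QQ(M)$ be generated by the spin group of $T$ over $F$ and the norm one torus of $L/F$. Its Lie algebra is $\fa=\ft\oplus L^-$, where $L^-$ is the space of purely imaginary elements of $L$. For $\lambda:L\to\CC$ above $\sigma$, the eigenspace $M_\lambda$ is the spinor module of $\so(T_\sigma)$.

Choose $\nu\in L^-\otimes\CC$ acting as zero on the two $M_\lambda$ above $\sigma_0$, and as $\frac12$ and $-\frac12$ on the two $M_\lambda$ above each other $\sigma$. Put $\mu=\mu_T+\nu$, where $\mu_T\in\ft_\CC$ defines the Hodge structure of $T$. Then $\bar\mu=-\mu$, and the eigenvalues of $\mu$ on $M_\CC$ are $\pm\frac12$. So $M$ is a Hodge structure of weight one. Conjugation by $h(i)$ is a Cartan involution on the spin factors of $G_\RR$, because $T$ is polarized, and the torus factor is compact. By \ref{pol}, $M=H^1(X,\QQ)$ for an abelian variety $X$ of dimension $f\cdot2^{\lfloor m/2\rfloor}$.

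On $M_\lambda\otimes M_{\bar\lambda}\subset\bw^2M_\CC$, the algebra $L^-$ acts trivially, and this space contains $T_\sigma$ by \ref{spin}(a). So there is a nonzero $\fa$-linear map $T\to\bw^2M$. It is an embedding of Hodge structures.

Each constituent of $M$ has a conjugate inside some $M_\lambda$ with $\lambda$ not above $\sigma_0$, where $\mu$ is a nonzero scalar. On a module of the semisimple algebra $\ft_\CC$, however, $\mu$ has trace zero. So $M$ and $C^+(T)$ have no common constituent.

\smallskip
{\it Lower bound.} Let $s=2^{\lfloor(m-1)/2\rfloor}\ge2$ be the dimension of a spin module. Put $e=1$ for odd $m$ and $e=2$ for even $m$. We have to prove $\dim H\ge2fes$.

We have $\fg_\CC=\bigoplus\fs_\sigma\oplus\fk_\CC$. In Lemma \ref{pair}, the module $U$ is therefore a tensor product of $r-1$ spin modules, belonging to distinct $\sigma\ne\sigma_0$, and of a simple $\fk_\CC$-module $U'$. Put $u=\dim U'$. The set $\{W,W'\}$ has $e$ elements, each of dimension $s^ru$.

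Suppose that $U'$ is nontrivial. Let $N$ be the number of conjugates of $W$ or $W'$ which involve $\sigma_0$. Since $s^{r-1}\ge r$, Lemma \ref{count} gives
$$\dim H\ge\frac fr\,Ns^ru\ge fNus .$$
We always have $N\ge e$. If $u=1$, then $U'$ is not self-dual, so $W^*$ and $W'^*$ differ from $W$ and $W'$, and $N\ge2e$. In either case $Nu\ge2e$, as required.

Suppose that $U'$ is trivial. Then $W$ is a $\ft_\CC$-module. As $\mu$ is nonzero on every conjugate of $W$, every conjugate involves $\sigma_0$. Hence $r=f$ and $\dim H\ge es^f$. This is enough unless $s^{f-1}<2f$, that is, unless $m\le4$ and $f\le3$. We treat these cases in turn.

If $f=2$, then $W$ and $W'$ are tensor products of two symplectic modules. They carry symmetric forms, so their multiplicities are even, and $\dim H\ge8e$.

If $f=3$ and $m=3$, then $W\cong W'^*$. The only copy of $T_0$ in $W\otimes W$ is ${\rm Sym}^2\otimes\bw^2\otimes\bw^2$, which lies in ${\rm Sym}^2W$. By Lemma \ref{pair}(3), $\dim H\ge16>12$.

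If $f=3$ and $m=4$, then $W$ and $W'$ differ only in their factor at $\sigma_0$. A conjugate pair differs only at another embedding. So there are at least three constituents of dimension $8$, and $\dim H\ge24$. \qed

\medskip
The constituents of $C^+(T)$ are tensor products of $f$ spin modules \cite{vG3}. So every simple factor of $\KS(T)$ has dimension at least $s^f/2$, which is exponential in $f$, while $g(T)$ is linear in $f$.

\section{Complex multiplication}

In this section $E$ is a CM field, and $2f'$ is the least degree of a CM subfield of $E$. Thus $f'=f$ or $f'\le f/2$.

\head{Half twists}\label{half}
Let $L$ be a CM field which is a subfield or an extension of $E$. Let $\Phi$ be a CM type of $L$ containing all embeddings that agree with $\tau_0$ on $L\cap E$. Let $A$ be an abelian variety of type $(L,\Phi)$. Its constituents are characters $\chi_\lambda$, with $\mu=\frac12$ on $\chi_\lambda$ for $\lambda\in\Phi$.

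The Hodge structure $\Hom_{L\cap E}(H^1(A,\QQ),T)$ has weight one. Its constituents are the modules $T_\tau\otimes\chi_\lambda^{-1}$ such that $\tau$ and $\lambda$ agree on $L\cap E$. On each of them the eigenvalues of $\mu$ lie in $\{\pm\frac12\}$. So this structure is $H^1(B,\QQ)$ for an abelian variety $B$, a half twist in the sense of \cite{vG2}. Evaluation is a surjection $H^1(B,\QQ)\otimes H^1(A,\QQ)\to T$, so $T\subset H^2(B\times A,\QQ)$. Taking $L\subset E$ of degree $2f'$, we get
\begin{equation}\label{upper}
g(T)\le fm+f' .
\end{equation}

\head{Characters}\label{char}
We use two remarks in the lower bounds.
\begin{itemize}
\item[(a)] The characters $\det T_\tau$ span a space of dimension $f$. So a set of characters which is stable under inversion, and whose span contains all $\det T_\tau$, has at least $2f$ elements. The same holds for characters of the centre of $\fg_\CC$.
\item[(b)] If a one-dimensional constituent of $H$ is fixed by $\Aut(\CC/\tau_0E)$, then it has at least $2f'$ conjugates. Indeed, its field of definition lies in $\tau_0E$, and it is not real because complex conjugation inverts the character.
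\end{itemize}

\head{Theorem}\label{cm}
{\it Let $m\ge2$. Then $g(T)=fm+f'$, with two exceptions:
\begin{enumerate}
\item if $f=1$ and $m=3$, then $g(T)=3$;
\item if $f=1$, $m=2$ and the Hermitian form of $T$ is isotropic, then $g(T)=2$.
\end{enumerate}}

\pf First let $f=1$, and take $L=E$ in \ref{half}. By \eqref{triv}, $\chi_{\tau_0}=(\det T_0)^{1/2}$. If $m=3$, then $\bw^2(T_0\otimes\chi_{\tau_0}^{-1})=T_0^*$, so $T$ already lies in $H^2(B,\QQ)$. If $m=2$ and the form is isotropic, the derived algebra of $\ft$ is $\mathfrak{sl}_2(\QQ)$. Then $T_0\otimes\chi_{\tau_0}^{-1}$ is the complexified $H^1$ of an elliptic curve $B'$, and $T\subset H^2(B'\times A,\QQ)$. With \eqref{upper}, this proves the upper bounds.

Now assume that $\dim H<2fm+2f'$, so that $\dim H<2f(m+1)$. We show that we are in case (1) or (2) and that $\dim H\ge2m$. Take $W,W',U,k$ as in Lemma \ref{pair}. Let $u=\dim U$, and let $r$ be the number of embeddings involved in $W$. Then $u\ge m^{r-1}\ge r$.

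\smallskip
{\it The case $k\ge1$.} Here $m\ge3$. Let $\cW$ be the set of conjugates of $W$ and $W'$. A member of $\cW_0$ is an exterior power $\bw^jT_0$, with $0<j<m$, tensored with a module of dimension at least $m^{r-1}\ge r$. The values $j=k,\ k+1,\ m-k-1,\ m-k$ all occur. By Lemma \ref{count}, $\dim H\ge f\sum\binom mj$, the sum being over the distinct values of $j$.

Three distinct values would give $\dim H\ge3fm$, which is too large. So $m=2k+1$. If $m\ge5$, we get $\dim H\ge fm(m-1)$, again too large. So $m=3$ and $k=1$, and
$$8f>\dim H\ge3f\,|\cW_0|\,u/r .$$
Now $|\cW_0|\ge2$, and $u/r\ge3/2$ unless $u=1$. Hence $|\cW_0|=2$ and $u=1$. It follows that $W^*\cong W'$, that is, $U=(\det T_0)^{-1/2}$. If $f>1$, then $\mu$ vanishes on some conjugate of $W'$, which is impossible. So we are in case (1), and $\dim H\ge6$.

\smallskip
{\it The case $k=0$.} Here $W=T_0\otimes U$, and $U=W'$ is itself a constituent of $H$. Let $D_1$ and $D_2$ be the sums of the dimensions of the conjugates of $W$ and of $U$. Since $\dim W\ne\dim U$, we have $D_1+D_2\le\dim H$. If $N$ conjugates of $W$ involve $\sigma_0$, then $D_1=fNmu/r\ge fNm$.

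Suppose that $W$ is not self-dual. Then $N\ge2$, so $D_1\ge2fm$ and $D_2<2f'$. If $r\ge2$, Lemma \ref{count} applied to the conjugates of $U$ gives $D_2\ge fu/(r-1)\ge2f$, a contradiction. If $r=1$ and $Nu\ge3$, then $D_1\ge3fm$, again a contradiction. So $u=1$ and $N=2$. For every $\gamma\in\Aut(\CC/\tau_0E)$, the module $T_0\otimes{}^\gamma U$ is then $W$ or $W^*$. If it is always $W$, then $D_2\ge2f'$ by \ref{char}(b). If it is $W^*$ for some $\gamma$, taking determinants gives $(\det T_0)^2=(U\otimes{}^\gamma U)^{-m}$, and $D_2\ge2f$ by \ref{char}(a). Both conclusions are impossible.

So $W$ is self-dual. Then $m=2$, and the centre of $\fg_\CC$ acts trivially on $W$. It acts on $U$ by $(\det T_0)^{-1/2}$, which has $2f$ conjugates. Hence
$$6f>D_1+D_2\ge2f+2fu ,$$
and $u=1$. Thus $U=(\det T_0)^{-1/2}$, and $f=1$ as before. Now $4\le\dim H<6$ and $D_2=2$, so $W$ has multiplicity one and is its own only conjugate. It is therefore defined over $\QQ$. So the derived algebra of $\ft$ is $\mathfrak{sl}_2(\QQ)$, and the Hermitian form is isotropic. This is case (2). \qed

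\head{The cube}\label{cube}
It remains to treat $m=1$. We now write characters additively, and let $\ep_\tau$ be the character $T_\tau$. Then $\ep_{\bar\tau}=-\ep_\tau$, and the $f$ pairs $\pm\ep_\tau$ are linearly independent. We call these pairs {\it directions}.

The constituents of $C^+(T)$ are the $2^f$ characters $\frac12\sum_{\tau\in\Phi}\ep_\tau$, where $\Phi$ runs over the CM types of $E$. They are the vertices of a cube, two vertices being adjacent if they differ by some $\ep_\tau$. The group $\Aut(\CC)$ acts on the cube, and complex conjugation acts as $-1$.

We call $E$ {\it dihedral} if its embeddings can be labelled $\tau_i$, $i\in\ZZ/2f$, so that $\bar\tau_i=\tau_{i+f}$ and every element of $\Aut(\CC)$ acts by a map $i\mapsto\pm i+j$. Cyclic CM fields and quartic CM fields are dihedral.

We use a theorem of Watkins \cite{Wa}: the vertex connectivity of a connected edge-transitive graph equals its minimum degree.

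\head{Lemma}\label{graph}
{\it Let $f\ge2$, and let $\cG$ be the graph formed by the conjugates of one edge of the cube. Suppose that $\cG$ is connected and has $v<2f+2f'$ vertices. Then either $\cG$ is a cycle of length $2f$, or $f=3$ and $v=8$.}

\pf We have $v<4f$, and $v<3f$ if $E$ has a proper CM subfield. Every direction occurs on the same number $k$ of edges. This number is even, since $-1$ fixes no edge. Let $a\le b\le f$ be the degrees of the ends of an edge. Then
$$v=kf\Big(\frac1a+\frac1b\Big).$$
If $a=1$, then $\cG$ is a star, and $-1$ would fix a vertex or an edge. So $a\ge2$.

Fix a vertex $x$ of degree $b$. Let $L_i$ be the set of vertices of $\cG$ which differ from $x$ in exactly $i$ coordinates. Then $L_{f-i}=-L_i$. For $0<i<f$, the set $L_i$ separates $x$ from $-x$, so $|L_i|\ge a$. A vertex of $L_2$ has at most two neighbours in $L_1$, so $|L_2|\ge b(a-1)/2$. If $a<b$, the vertices of degree $b$ are those in the $L_i$ with $i$ even. In that case $f$ is even, and the number of these vertices is $\beta=kf/b$.

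\smallskip
{\it The case $a=b=2$.} The graph is a cycle of length $kf<4f$, so $k=2$.

\smallskip
{\it The case $a\ge4$.} Here $|L_2|\ge6$, so $v\ge2+6+4(f-2)=4f$. This is excluded.

\smallskip
{\it The case $a=b=3$.} From $v=2kf/3<4f$ we get $k\le4$. So $8f/3\ge v\ge3f-1$, which gives $f=3$ and $v=8$.

\smallskip
{\it The case $a=3<b$.} Since $|L_2|=|L_{f-2}|\ge4$, we have $\beta\ge3f/2$, with equality only if $f=4$. From $v=\beta(1+b/3)<4f$ we get $b=4$, and then $k\le6$. So $\beta\le3f/2$, whence $f=4$ and $v=14$. The two remaining vertices of the cube form a conjugation-stable pair of CM types. This pair defines an imaginary quadratic subfield of $E$, contradicting $v\ge3f$.

\smallskip
{\it The case $a=2<b$.} Let $\mathcal Y$ be the graph on the $\beta$ vertices of degree $b$ in which two vertices are joined if they have a common neighbour in $\cG$. It is connected and edge-transitive. Two vertices of the cube have at most two common neighbours, so $\mathcal Y$ is regular of degree $c=b$ or $c=b/2$. The sets $L_2,L_4,\dots,L_{f-2}$ separate $x$ from $-x$ in $\mathcal Y$. Hence
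$$\beta\ge2+c\,(f/2-1),\qquad v=\beta\,(1+b/2).$$
If $c=b\ge4$, then $v\ge6f-6\ge4f$. Two possibilities remain.

If $c=b/2$, then $\beta\ge f$, and $v<4f$ forces $b=4$, $k=4$ and $v=3f$. Each edge of $\mathcal Y$ is a diagonal of a square in $\cG$. As $k=4$, a given coordinate changes along exactly two edges of $\mathcal Y$, and they are exchanged by $-1$.

If $c=b=3$, then $v=5kf/6$ gives $k\le4$, and $kf/3\ge3f/2-1$. As $f$ is even and $\beta$ is an integer, we get $k=4$, $f=6$, $\beta=8$ and $v=20$. The graph $\mathcal Y$ is cubic and arc-transitive on eight vertices, so it is the graph of the $3$-cube. A given coordinate divides its vertices into two sets of four, joined by $k=4$ edges. These sets must be opposite faces. So if an edge of $\mathcal Y$ changes two given coordinates, the edges changing either of them are exactly the four edges parallel to it.

In both situations, the differences along the edges of $\mathcal Y$ are vectors $\ep_\tau+\ep_{\tau'}$, and each $\tau$ occurs in exactly one of them. The pairs $\{\tau,\tau'\}$ form a conjugation-stable partition of the embeddings, with $\tau'\ne\bar\tau$. They define a CM subfield of index two in $E$. This contradicts $v\ge3f$. \qed

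\head{Theorem}\label{cmone}
{\it Let $m=1$. Then $g(T)=f+f'$, with two exceptions:
\begin{enumerate}
\item if $f\ge2$ and $E$ is dihedral, then $g(T)=f$;
\item if $f=3$ and $E$ is not dihedral, then $g(T)=4$.
\end{enumerate}}

\pf For $f=1$ we have $g(T)=2$ by \eqref{upper}, since $H^2$ of an elliptic curve has rank one. Let $f\ge2$.

A conjugation-stable set of $v$ vertices of the cube is the set of constituents of a sub-Hodge structure $M\subset C^+(T)$ of rank $v$. If the set contains adjacent vertices $\chi,\chi'$, then $\chi\ne-\chi'$, so $\chi-\chi'$ occurs in $\bw^2M_\CC$. Hence $g(T)\le v/2$. For $f=3$ we may take all eight vertices. For dihedral $E$ we may take the $2f$ vertices $\frac12(\ep_{\tau_{i+1}}+\dots+\ep_{\tau_{i+f}})$. With \eqref{upper}, this proves the upper bounds.

Now assume that $\dim H<2f+2f'\le4f$, and take $W=T_0\otimes W'$ as in Lemma \ref{pair}. Applying \ref{char}(a) to central characters, we see that $W$ and $W'$ together have at least $2f$ conjugates. So they are characters $\chi$ and $\chi'$. Let $\cG$ be the graph whose edges are the conjugates of $\{\chi,\chi'\}$. It has $v\le\dim H$ vertices, and $v\ge2f$. Each edge has one of the $f$ directions. The connected components of $\cG$ are conjugate to each other, and each is edge-transitive.

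We claim that the components are stable under $-1$. Suppose that they are not.

If the components are stars with at least two edges, send each leaf to its difference with the centre of its star. This is an equivariant map from the transitive set of leaves onto the $2f$ characters $\ep_\tau$. As $v<4f$, it is bijective. So $\Aut(\CC/\tau_0E)$ fixes a leaf, and hence a centre. By \ref{char}(b) we get $v\ge2f+2f'$, a contradiction.

Otherwise a component is a single edge, or has minimum degree at least two and is then $2$-connected by Watkins' theorem. We show that a component using $r$ directions has at least $2r$ vertices. This is clear for an edge. It is also clear for a cycle, which uses each of its directions at least twice. A $2$-connected graph is built from a cycle by successively attaching paths with distinct endpoints. Suppose that such a path introduces $j$ new directions. The difference of its endpoints is a nonzero combination of old directions. So the path uses each new direction at least twice and some old direction at least once, and it adds at least $2j$ vertices. This proves the bound $2r$. Every direction occurs in some component and in its negative, so $v\ge4f$. This is again a contradiction, and the claim follows.

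By the claim, $2\chi$ is a combination of the $\ep_\tau$. Evaluating $\mu$ on the conjugates of $\chi$ shows that all coordinates of $\chi$ are $\pm\frac12$. So $\cG$ lies in the cube. Each component joins a vertex to its negative and therefore uses all directions. By \ref{char}(a) it has at least $2f$ vertices. As $v<4f$, the graph $\cG$ is connected, and Lemma \ref{graph} applies.

If $f=3$ and $v=8$, then $\dim X\ge4$. Otherwise $\cG$ is a cycle with consecutive vertices $\chi_i$, $i\in\ZZ/2f$, and $\dim X\ge f$. Opposite vertices of the cube are at distance at least $f$ in $\cG$, so $\chi_{i+f}=-\chi_i$. Label the embeddings by $\ep_{\tau_i}=\chi_{i-1}-\chi_i$. A rotation of the cycle acts on the labels by $i\mapsto i+j$, and the reflection $\chi_i\mapsto\chi_{j-i}$ acts by $i\mapsto j+f+1-i$. So $E$ is dihedral. \qed

\section{Recovering the abelian variety}

\head{Theorem}\label{univ}
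{\it The following conditions are equivalent.
\begin{enumerate}
\item Every abelian variety $X$ with $T\subset H^2(X,\QQ)$ has a nonzero isogeny factor in common with $\KS(T)$.
\item $E$ is $\QQ$ or an imaginary quadratic field.
\end{enumerate}}

\pf For totally real $E$ this follows from Theorems \ref{rat} and \ref{real}.

Let $E$ be imaginary quadratic. The constituents of $C^+(T)$ are the modules
$$Y_j=\bw^jT_0\otimes(\det T_0)^{-1/2},\qquad0\le j\le m .$$
Take $W$ as in Lemma \ref{pair}. If $m\ge2$, then $W=Y_j\otimes U_1$ for some $0<j<m$ and some module $U_1$. On every conjugate of $Y_j$, the operator $\mu$ has both eigenvalues $\pm\frac12$. So $U_1$ is trivial by \eqref{triv}. If $m=1$, then $\mu=\pm1$ on each conjugate of $T_0$, and $W=T_0\otimes W'$ forces $\mu$ to be half of this value on the corresponding conjugate of $W$. So $W=Y_1$ by \eqref{triv}. In both cases $H$ and $C^+(T)$ have a common constituent.

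Finally let $E$ be CM with $f>1$. Choose an imaginary quadratic field $K$ not contained in the Galois closure $\tilde E$ of $E$. Put $L=E\otimes K$, and write its embeddings as pairs $(\tau,\kappa)$. Fix $\tau_1\ne\tau_0,\bar\tau_0$ and fix $\kappa$. Choose a CM type containing $(\tau_0,\kappa)$, $(\tau_0,\bar\kappa)$ and $(\tau_1,\kappa)$, but not $(\tau_1,\bar\kappa)$. By \ref{half}, $T\subset H^2(B\times A,\QQ)$, and the constituents of $H^1(B\times A,\QQ)$ are the $\chi_\lambda$ and the $T_\tau\otimes\chi_\lambda^{-1}$.

If one of these were a $\ft_\CC$-module, then some $\chi_\lambda$, and hence every $\chi_\lambda$, would be a character of $\ft_\CC$. It would be a rational combination of the $\det T_\tau$, so it would be fixed by $\Aut(\CC/\tilde E)$. But this group exchanges $\chi_{(\tau_1,\kappa)}$ and $\chi_{(\tau_1,\bar\kappa)}$, on which $\mu$ takes opposite values. So $B\times A$ has no factor in common with $\KS(T)$. \qed

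\head{Corollary}\label{rank}
{\it If $T\subset H^2(X,\QQ)$, then $\dim T\le2\dim X$, unless $X$ is a surface and $\dim T=5$. Equality occurs in every dimension $g\ge2$.}

\pf The inequality follows from Theorems \ref{rat}, \ref{real}, \ref{cm} and \ref{cmone}. For equality, choose a prime $p\equiv2g+1\pmod{4g}$. The subfield $E$ of degree $2g$ of the $p$-th cyclotomic field is a cyclic CM field. Give $T=E$ the weight two Hodge structure with $T^{2,0}=T_{\tau_0}$, $T^{0,2}=T_{\bar\tau_0}$, and all other $T_\tau$ of type $(1,1)$. It is polarizable by \ref{pol}. It is irreducible because its $2g$ constituents are distinct and conjugate. By Theorem \ref{cmone}, $g(T)=g$. \qed

\end{document}
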